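\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Acyc}[1]{\mathscr A^{\mathrm{cyc}}_{#1}(2)}

\begin{document}
\title[Hermitian $u$-invariants over $p$-adic function fields]
{Hermitian $u$-invariants over function fields of $p$-adic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11E39. Secondary: 11E81, 16W10}
\keywords{hermitian form, $u$-invariant, $p$-adic variety}

\begin{abstract}
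Let $F$ be a field of transcendence degree $n$ over a $p$-adic field, where $p$ is any prime.
We prove that the orthogonal, symplectic and unitary $u$-invariants of a division algebra of arbitrary degree $d$ with involution over $F$ are at most $(1+\frac1d)2^{n+1}$, $(1-\frac1d)2^{n+1}$ and $2^{n+1}$ respectively.
We give a criterion for equality, and deduce that these values are attained over every $p$-adic function field.
Over surfaces the degree no longer determines the invariants of the first kind:
the symplectic $u$-invariant of a quaternion division algebra over $\mathbb Q_p(x,y)$ is $4$ or $1$, and both values occur.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $D$ be a division algebra of degree $d$ over its center $Z$, of characteristic not $2$.
Let $\sigma$ be an involution on $D$ and put $F=Z^{\sigma}$.
We call $(D,\sigma)$ a \textit{division algebra with involution over $F$}.
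For $\varepsilon=\pm1$, let $u(D,\sigma,\varepsilon)$ be the supremum of the ranks $\dim_D V$ of anisotropic $\varepsilon$-hermitian spaces $(V,h)$ over $(D,\sigma)$.
Following \cite{Mah}, it is written $u^+(D)$, $u^-(D)$ or $u^0(D/F)$ according as the involutions adjoint to such spaces are orthogonal, symplectic or unitary.
To treat the three types together, put $\Sym^\varepsilon(D,\sigma)=\{x\in D\mid\sigma(x)=\varepsilon x\}$ and
\[
\delta(D,\sigma,\varepsilon)=\frac{\dim_F\Sym^\varepsilon(D,\sigma)}{\dim_FD}=
\begin{cases}
\frac12(1+\frac1d)&\text{in the orthogonal case},\\[2pt]
\frac12(1-\frac1d)&\text{in the symplectic case},\\[2pt]
\frac12&\text{in the unitary case}.
\end{cases}
\]

A field is a \textit{$C_i(2)$-field} if any $r$ quadratic forms over it in more than $2^ir$ variables have a nontrivial common zero.
It is an \textit{$\mathscr A_i(2)$-field} \cite{Leep} if such a zero always exists in some extension of odd degree.
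Wu \cite[Thm.~1.1]{Wu} proved that $u(D,\sigma,\varepsilon)\le2^i\delta(D,\sigma,\varepsilon)$ over an $\mathscr A_i(2)$-field, provided that $D$ has \textit{Springer's property}: anisotropic forms stay anisotropic over all extensions of odd degree.
For involutions of the first kind, this property is known for quaternion algebras \cite{PSS} and over function fields of $p$-adic curves with $p\ne2$ \cite{Wu2}.
It is an open problem in general, and we do not settle it here.

In Section~\ref{sec3} we replace the hypothesis on $D$ by a hypothesis on $F$.
For a field $k$ and $M\ge2$, let $k^{(M)}$ be the compositum of all finite solvable Galois extensions of $k$ whose degree has no prime factor $\le M$.
We call $k$ an \textit{$\Acyc{i}$-field} if $k^{(M)}$ is a $C_i(2)$-field for every $M$.

\begin{thm}\label{thm1}
Let $F$ be an $\Acyc{i}$-field of characteristic not $2$.
Then every division algebra with involution over $F$ satisfies
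$u(D,\sigma,\varepsilon)\le2^i\delta(D,\sigma,\varepsilon)$.
\end{thm}

Now let $F$ be the function field of an $n$-dimensional variety over a $p$-adic field, that is, over a finite extension of $\mathbb Q_p$.
Leep \cite{Leep} deduced from a theorem of Heath-Brown \cite{HB} that $u(F)=2^{n+2}$.
For $n=1$ and $p\ne2$, Wu \cite[Thm.~1.2]{Wu} found that $(u^+,u^-)$ is $(6,2)$ for quaternion algebras and $(5,3)$ for biquaternion algebras.
For arbitrary $n$ he obtained the bounds $3\cdot2^n$ and $2^n$ for quaternion algebras \cite[Cor.~3.3]{Wu}.
The bounds for general algebras in \cite{Mah, PS, Wu, BB} grow with the size of the algebra.
Our main result is the hermitian version of Leep's theorem in every dimension, in every degree and for every prime.

A valuation $w$ on $D$ is called \textit{$n$-full} if $w\circ\sigma=w$, the value group of $w|_F$ is isomorphic to $\mathbb Z^n$ as a group, and the residue field of $w|_F$ is a $p$-adic field or a global function field of odd characteristic.

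\begin{thm}\label{thm2}
Let $p$ be any prime and let $F$ have transcendence degree $n$ over a $p$-adic field $K$.

\noindent
(1) Let $(D,\sigma)$ be a division algebra of degree $d$ with involution over $F$.
If $\sigma$ is of the first kind, then
\[
u^+(D)\le\Bigl(1+\frac1d\Bigr)2^{n+1}\quad\text{and}\quad u^-(D)\le\Bigl(1-\frac1d\Bigr)2^{n+1}.
\]
If $\sigma$ is of the second kind, then $u^0(D/F)\le2^{n+1}$.

\noindent
(2) If $(D,\sigma)$ has an $n$-full valuation, then these inequalities are equalities.

\noindent
(3) Suppose $F/K$ is finitely generated and $n\ge1$.
Let $d$ divide $2^{n+1}$ if $p$ is odd, and divide $2^n$ if $p=2$.
Then each of the three bounds is attained over $F$ by an algebra of degree $d$.
\end{thm}

In view of the case of curves, one might expect equality for all algebras with involution of the first kind.
In Section~\ref{sec5} we show that this fails already for quaternion algebras over surfaces.

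\begin{thm}\label{thm3}
Let $K$ be a $p$-adic field.

\noindent
(1) Let $D$ be a quaternion division algebra over $K(x,y)$.
Then either $u^+(D)=12$ and $u^-(D)=4$, or the reduced norm of $D$ is surjective and $u^-(D)=1$.
Both cases occur.

\noindent
(2) Suppose $p$ is odd.
The values of $u^-$ on quaternion division algebras over function fields of $p$-adic surfaces are exactly $1$, $2$ and $4$.
\end{thm}

The upper bounds combine the count of variables used by Leep and Wu with a descent theorem of Nokhodkar \cite{Nok}: anisotropic hermitian forms stay anisotropic over \emph{Galois} extensions of degree prime to $2d$.
The link between the two is that the extensions supplied by Heath-Brown's theorem can be taken cyclic of arbitrarily large prime degree.
For such extensions the descent has a short proof, which we include.
The lower bounds adapt the residue forms of Larmour \cite{Lar}, used in \cite{Wu} for discrete valuations, to valuations of higher rank.

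\section{Preliminaries}\label{pre}

We use Witt decomposition, Witt cancellation and diagonalization of hermitian forms as in \cite[Ch.~7]{Sch}.
We also use the theorem of Bayer-Fluckiger and Lenstra \cite[Prop.~1.2]{BL}: an $\varepsilon$-hermitian space over $(D,\sigma)$ which becomes hyperbolic over an odd degree extension of $F$ is hyperbolic.

The following is a special case of the main theorem of \cite{Nok}.

\begin{prop}[Nokhodkar]\label{descent}
Let $(V,h)$ be a nonzero anisotropic $\varepsilon$-hermitian space over $(D,\sigma)$.
Let $L/F$ be cyclic of odd prime degree $\ell>\dim_FV$.
Then $D_L=D\otimes_FL$ is a division algebra and $h_L$ is anisotropic.
\end{prop}

\begin{proof}
Since $\ell$ is prime to $\dim_FD$, the algebra $D_L$ is division, with center $Z_L$.
Let $\gamma$ generate $\Gal(L/F)$. It acts on $D_L$ and on $V_L$.
Write $V_L=W\perp H$ with $H$ hyperbolic and $g=h_L|_W$ anisotropic.
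We show that $g$ is extended from a form $g_0$ over $(D,\sigma)$.
This suffices. Indeed, $h\perp-g_0$ is then hyperbolic over $L$, hence over $F$.
As $h$ and $g_0$ are anisotropic, $h\simeq g_0$, and so $H=0$.

We may assume $W\ne0$.
Since $V_L=\gamma W\perp\gamma H$, Witt cancellation gives an isometry $\gamma W\to W$.
Composing it with $\gamma$, we get an additive bijection $e\colon W\to W$ such that
\begin{equation}\label{semi}
e(xa)=e(x)\gamma(a),\qquad g(ex,ey)=\gamma(g(x,y))\qquad(x,y\in W,\ a\in D_L).
\end{equation}
Then $t=e^\ell$ is an isometry of $g$.
Let $\tau$ be the involution of $A=\End_{D_L}(W)$ adjoint to $g$.
Since $g$ is anisotropic,
\begin{equation}\label{aniso}
\tau(f)f\ne0\quad\text{for all nonzero } f\in A.
\end{equation}

The commutative algebra $S=Z_L[t]$ is $\tau$-stable, because $\tau(t)=t^{-1}$.
If $f\in S$ and $f^2=0$, then $b=\tau(f)f$ satisfies $\tau(b)b=0$, so $b=0$ and $f=0$ by \eqref{aniso}.
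Thus $S$ is a product of fields. By \eqref{aniso} again, $\tau$ fixes its primitive idempotents.
Conjugation by $e$ fixes $t$, commutes with $\tau$ and induces $\gamma$ on $Z_L$.
It therefore restricts to an automorphism of order $\ell$ of $S$, which we also call $\gamma$.
There are at most $\dim_LW<\ell$ primitive idempotents, so $\gamma$ fixes each of them.
They split $W$ into mutually orthogonal $e$-stable subspaces.
Treating these separately, we may assume that $S$ is a field.

Let $N$ be the norm of the cyclic extension $S/S^\gamma$, and let $m=\dim_SW$. Then $0<m<\ell$.
The map $e$ is $\gamma$-semilinear over $S$.
Taking determinants over $S$ in $e^\ell=t$ shows that $t^m\in N(S^*)$.
Also $t^\ell=N(t)$. Hence $t=N(c)$ for some $c\in S^*$.
Put
\[
c'=t^{-1}\bigl(c/\tau(c)\bigr)^{(\ell+1)/2}.
\]
Then $\tau(c')c'=1$. Since $N(\tau(c))=t^{-1}$, we have $N(c')=t^{-\ell}t^{\ell+1}=t$.
Therefore $e'=c'^{-1}e$ satisfies \eqref{semi} and $e'^{\,\ell}=N(c')^{-1}t=1$.
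By Galois descent, the fixed points of $e'$ form a $D$-space $W_0$ with $W_0\otimes_FL=W$.
By \eqref{semi}, the restriction $g_0$ of $g$ to $W_0$ takes values in $D$.
\end{proof}

We turn to lower bounds. The first lemma is classical.

\begin{lem}\label{base}
Let $\kappa$ be a $p$-adic field or a global function field of odd characteristic.
Every division algebra with involution $(E,\tau)$ over $\kappa$ satisfies
$u(E,\tau,\varepsilon)\ge4\,\delta(E,\tau,\varepsilon)$.
\end{lem}

\begin{proof}
Suppose $\tau$ is of the first kind. Then $E=\kappa$ or $E$ is a quaternion algebra.
For $E=\kappa$ the claim is that $u(\kappa)\ge4$, which is well known.
For a quaternion algebra we need $u^-(E)\ge1$, which is trivial, and $u^+(E)\ge3$.
Over a nonarchimedean local field of characteristic not $2$, the quaternion division algebra carries an anisotropic skew-hermitian form of rank $3$ \cite{Tsu}, \cite[Ch.~10, \S3]{Sch}.
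In the global case, choose a place where $E$ ramifies and approximate the diagonal entries of such a form.
The result is anisotropic, since anisotropy over a local field is an open condition.

Suppose $\tau$ is unitary and let $Z$ be the center of $E$.
There is a place $v$ of $\kappa$ such that $Z_v=Z\otimes_\kappa\kappa_v$ is a field and $E\otimes_\kappa\kappa_v$ is split.
In the global case, almost any inert place will do.
In the local case, $E$ has trivial corestriction to $\kappa$ and is therefore split.
Over $\kappa_v$ the involution is adjoint to a diagonal form.
So a symmetric element $\operatorname{diag}(c,1,\dots,1)$ can have any reduced norm $c\in\kappa_v^*$.
By approximation, there is a symmetric $a\in E^*$ such that $\Nrd(a)$ is not a norm from $Z_v$.
Then $a$ is not of the form $\tau(x)x$, and $\langle1,-a\rangle$ is anisotropic.
Scaling by a skew element of $Z$ covers $\varepsilon=-1$.
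\end{proof}

\begin{prop}\label{lower}
If $(D,\sigma)$ has an $n$-full valuation $w$, then
$u(D,\sigma,\varepsilon)\ge2^{n+2}\delta(D,\sigma,\varepsilon)$.
\end{prop}

\begin{proof}
Let $\Gamma_F\subset\Gamma_D$ be the value groups, and let $\kappa\subset\overline D$ be the residue rings.
Both $e=[\Gamma_D:\Gamma_F]$ and $f=\dim_\kappa\overline D$ are finite. In particular $\Gamma_D\simeq\mathbb Z^n$.
For $\alpha\in\Gamma_D$, the involution $\sigma$ acts on the $f$-dimensional $\kappa$-space
\[
D_\alpha=\{x\mid w(x)\ge\alpha\}/\{x\mid w(x)>\alpha\}.
\]
Let $\delta_\alpha f$ be the dimension of its $\varepsilon$-eigenspace.

\textit{Step 1: a form for each $\alpha$.}
If $w(x)=\alpha$, then one of $x\pm\sigma(x)$ has value $\alpha$.
So there is $\pi\in D$ with $w(\pi)=\alpha$ and $\sigma(\pi)=\varepsilon'\pi$, where $\varepsilon'=\pm1$.
The involution $\sigma_\pi(x)=\pi^{-1}\sigma(x)\pi$ preserves $w$ and induces an involution $\overline\sigma_\pi$ on $\overline D$.
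From $\sigma(\pi b)=\varepsilon'\pi\sigma_\pi(b)$ we get
$\delta_\alpha=\delta(\overline D,\overline\sigma_\pi,\varepsilon\varepsilon')$.
Lemma~\ref{base}, applied over a finite extension of $\kappa$, gives an anisotropic $\varepsilon\varepsilon'$-hermitian form $\langle\overline b_1,\dots,\overline b_m\rangle$ over $(\overline D,\overline\sigma_\pi)$ with $m\ge4\delta_\alpha$.
Lift the entries to units $b_j$ with $\sigma_\pi(b_j)=\varepsilon\varepsilon'b_j$.
Then $h_\alpha=\langle\pi b_1,\dots,\pi b_m\rangle$ is $\varepsilon$-hermitian over $(D,\sigma)$.

A nonzero $x\in D^m$ can be written $x=yc$ with $c\in D^*$ and $\min_jw(y_j)=0$. We have
\[
h_\alpha(x,x)=\sigma(c)\,\pi\Bigl(\sum_j\sigma_\pi(y_j)b_jy_j\Bigr)c,
\]
and the sum is a unit. Hence $h_\alpha(x,x)\ne0$ and $w(h_\alpha(x,x))\in\alpha+2\Gamma_D$.
It follows that the orthogonal sum of the $h_\alpha$, over representatives of the $2^n$ classes of $\Gamma_D/2\Gamma_D$, is anisotropic.
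Its rank is at least $4\sum_\alpha\delta_\alpha$.

\textit{Step 2: the mean of the $\delta_\alpha$.}
The maps $x\mapsto\sigma(c)xc$ for $c\in D^*$ and $x\mapsto ax$ for $a\in F^*$ commute with $\sigma$.
So $\delta_\alpha$ depends only on $\alpha$ modulo $2\Gamma_D+\Gamma_F$.
Its mean over $\Gamma_D/2\Gamma_D$ therefore equals its mean over $\Gamma_D/\Gamma_F$.
Call this mean $\delta'$. By Step 1 it remains to show that $\delta'=\delta(D,\sigma,\varepsilon)$.

Suppose $\sigma$ is unitary. Take $z\in Z^*$ with $\sigma(z)=-z$.
Multiplication by $z$ exchanges the two eigenvalues of $\sigma$, so $\delta_\alpha+\delta_{\alpha+w(z)}=1$ and $\delta'=\frac12$.

Suppose $\sigma$ is of the first kind.
For $\alpha$ running over representatives of $\Gamma_D/\Gamma_F$, lift bases of the two eigenspaces of $D_\alpha$ to eigenvectors of $\sigma$ in $D$.
The lifts are linearly independent over $F$. Thus
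\[
\delta'ef\le\dim_F\Sym^\varepsilon(D,\sigma),\qquad(1-\delta')ef\le\dim_F\Sym^{-\varepsilon}(D,\sigma).
\]
By Ostrowski's theorem for valued division algebras \cite{Mor}, the quotient $(\dim_FD)/ef$ is a power of the characteristic exponent of $\kappa$, hence an odd integer.
Since $\dim_FD$ is a power of $2$, we get $ef=\dim_FD$.
So both inequalities are equalities.
\end{proof}

\section{Division algebras over $\Acyc{i}$-fields}\label{sec3}

We begin with Theorem~\ref{thm1}, and then show that its hypothesis holds for the fields we need.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Suppose $(V,h)$ is anisotropic of rank greater than $2^i\delta(D,\sigma,\varepsilon)$.
Put $r=\dim_F\Sym^\varepsilon(D,\sigma)$, so that $\dim_FV>2^ir$.
In a basis of $\Sym^\varepsilon(D,\sigma)$, the map $x\mapsto h(x,x)$ is a system of $r$ quadratic forms on the $F$-space $V$.
Let $M=\max(2,\dim_FV)$.
The system has a nontrivial zero over $F^{(M)}$, hence over a finite Galois subextension $L$.
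As $\Gal(L/F)$ is solvable, there is a tower
\[
F=F_0\subset F_1\subset\dots\subset F_s=L
\]
whose steps are cyclic of prime degrees greater than $M$.
We have $\dim_{F_j}V_{F_j}\le M$ for all $j$.
Applying Proposition~\ref{descent} to each step, we find that $h_L$ is anisotropic. This is a contradiction.
\end{proof}

The next lemma is the Tsen--Lang argument for systems of quadratic forms.

\begin{lem}\label{tsen}
An extension $E$ of transcendence degree $n$ of a $C_i(2)$-field $k$ is a $C_{i+n}(2)$-field.
\end{lem}

\begin{proof}
Take $r$ forms over $E$ in $N>2^{i+n}r$ variables.
Their coefficients lie in a subfield of some finite degree $m$ over $k(t_1,\dots,t_n)$.
Expanding in a basis and clearing denominators, we obtain $mr$ forms in $mN$ variables over $k[t_1,\dots,t_n]$.
Let $c$ bound the degrees of their coefficients.
Substitute for each variable an unknown polynomial of degree less than $e$ in each $t_j$.
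This gives at most $mr(2e+c)^n$ quadratic forms over $k$ in $mNe^n$ variables.
For large $e$ we have $Ne^n>2^ir(2e+c)^n$, so there is a nontrivial zero.
\end{proof}

\begin{prop}\label{fields}
(1) Every $p$-adic field is an $\Acyc{2}$-field.

\noindent
(2) An extension of transcendence degree $n$ of an $\Acyc{i}$-field is an $\Acyc{i+n}$-field.
\end{prop}

\begin{proof}
(1) Heath-Brown \cite{HB} proved, for every $p$, that $r$ quadratic forms in more than $4r$ variables over a $p$-adic field have a nontrivial common zero when the residue field has at least $(2r)^r$ elements.
Let $K$ be $p$-adic and take such a system over $K^{(M)}$.
It is defined over a finite subextension $K'$.
Choose a prime $\ell>M$ with $p^\ell\ge(2r)^r$, and let $K_\ell/K$ be the unramified extension of degree $\ell$.
It is cyclic, so $K'K_\ell\subset K^{(M)}$. The system has a nontrivial zero over $K'K_\ell$.

(2) Let $E/k$ have transcendence degree $n$.
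If $k'/k$ is finite Galois, then $\Gal(Ek'/E)$ embeds in $\Gal(k'/k)$.
Hence $E^{(M)}$ contains $k^{(M)}$, and has transcendence degree $n$ over it. Now apply Lemma~\ref{tsen}.
\end{proof}

\section{Division algebras over function fields of $p$-adic varieties}\label{sec4}

The following construction supplies algebras with $n$-full valuations.

\begin{lem}\label{examples}
Let $w$ be a valuation on $F$ with value group $\Gamma$ and residue field $\kappa$ of characteristic not $2$.
Let $a_0,\dots,a_s$ be units whose residues are independent in $\kappa^*/\kappa^{*2}$, and put $\kappa'=\kappa(\sqrt{\overline a_0},\dots,\sqrt{\overline a_s})$.
Let $t_1,\dots,t_s\in F^*$ have independent values in $\Gamma/2\Gamma$.
Let $Q$ be either $F$, or a quaternion algebra $(b,c)$ where $b,c$ are units and $(\overline b,\overline c)$ is division over $\kappa'$.
Put
\[
D=Q\otimes(a_1,t_1)\otimes\dots\otimes(a_s,t_s),\qquad D'=D\otimes F(\sqrt{a_0}).
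\]
Then $D$ and $D'$ are division algebras.
The valuation $w$ extends to a valuation on $D'$ which is invariant under the tensor product of the canonical involutions of the factors.
\end{lem}

\begin{proof}
Let $B=Q\otimes F(\sqrt{a_0},\dots,\sqrt{a_s})\subset D'$.
The monomials in its standard generators span an order over the valuation ring of $w$, and the reduction of this order is a division algebra.
Hence the minimum of the values of the coefficients is a valuation $w$ on $B$, with value group $\Gamma$.
It is invariant under sign changes of the monomials.

Let $j_\nu$ be the standard generator of $(a_\nu,t_\nu)$ with $j_\nu^2=t_\nu$.
For $I\subset\{1,\dots,s\}$ put $j_I=\prod_{\nu\in I}j_\nu$ and $t_I=\prod_{\nu\in I}t_\nu$.
Then $D'=\bigoplus_IBj_I$. Define
\[
w\Bigl(\sum_Ix_Ij_I\Bigr)=\min_I\bigl(w(x_I)+\tfrac12w(t_I)\bigr).
\]
The elements $\frac12w(t_I)$ lie in distinct cosets of $\Gamma$, so each nonzero element of $D'$ has a unique term of least value.
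Conjugation by $j_I$ acts on $B$ by sign changes, so $w$ is additive on products of single terms.
It follows that $w(xy)=w(x)+w(y)$ for all nonzero $x,y\in D'$.
Thus $D'$ and $D$ are division algebras and $w$ is a valuation.
The involution acts on monomials by signs, so it preserves $w$.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm2}]
By Proposition~\ref{fields}, $F$ is an $\Acyc{n+2}$-field.
So Theorem~\ref{thm1} gives $u(D,\sigma,\varepsilon)\le2^{n+2}\delta(D,\sigma,\varepsilon)$, which is (1).
Part (2) follows from (1) and Proposition~\ref{lower}.

For (3), write $F$ as a finite extension of $K(x_1,\dots,x_n)$.
Choose a closed point of $\mathbb A^n_K$, and take successive orders of vanishing along a regular system of parameters there.
This defines a valuation on $K(x_1,\dots,x_n)$.
Any extension $w$ of it to $F$ has value group isomorphic to $\mathbb Z^n$ and a $p$-adic residue field $\kappa$.
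If $p=2$, then $\kappa^*/\kappa^{*2}$ has dimension $[\kappa:\mathbb Q_2]+2$, which is at least $n+1$ if the closed point has large degree.
Lemma~\ref{examples} with $Q=F$ and $0\le s\le n$ then gives algebras $D$ and $D'$ of degree $2^s$ with $n$-full valuations.

If $p$ is odd, take instead the orders of vanishing along $x_n,\dots,x_2$, followed by the Gauss valuation on $K(x_1)$.
Any extension to $F$ has value group isomorphic to $\mathbb Z^n$, and its residue field $\kappa$ is a global function field.
For $0\le s\le n$, choose $a_0,\dots,a_s$ and $t_1,\dots,t_s$ as in Lemma~\ref{examples}.
There is a quaternion algebra over $\kappa$ ramified at two places which split completely in $\kappa'$, and it remains division over $\kappa'$.
So both choices of $Q$ are available, and we obtain all degrees $1,2,\dots,2^{n+1}$.

In both cases, (2) applied to $D$ with $\varepsilon=\pm1$ gives equality for $u^+$ and $u^-$.
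Applied to $D'$, it gives equality for $u^0$.
\end{proof}

For quaternion algebras, evaluation at a single point can give equality.

\begin{cor}\label{point}
Let $X$ be a smooth integral variety of dimension $n$ over a $p$-adic field.
Let $\mathcal D$ be an Azumaya algebra of degree $2$ on $X$ whose fiber at some closed point is not split.
Then its generic fiber $D$ is a division algebra with $u^+(D)=3\cdot2^n$ and $u^-(D)=2^n$.
\end{cor}

\begin{proof}
A regular system of parameters at the given point $P$ defines a valuation ring $\mathcal O$ dominating $\mathcal O_{X,P}$, with value group $\mathbb Z^n$ and residue field $\kappa(P)$.
The reduction of $\mathcal D\otimes\mathcal O$ is a division algebra.
So the minimum of the values of the coordinates in an $\mathcal O$-basis is a valuation on $D$.
It is invariant under the canonical involution, and Theorem~\ref{thm2}(2) applies.
\end{proof}

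\begin{rem*}
Let $F$ be the function field of a $p$-adic surface with $p$ odd.
The largest values of $(u^+,u^-)$ in degrees $2$, $4$ and $8$ are $(12,4)$, $(10,6)$ and $(9,7)$.
The largest value of $u^0$ is $8$.
\end{rem*}

\section{Quaternion algebras over $p$-adic surfaces}\label{sec5}

Let $D$ be a quaternion division algebra over $F$ with norm form $n_D$.
Hermitian forms for the canonical involution have diagonalizations $\langle\lambda_1,\dots,\lambda_m\rangle$ with $\lambda_j\in F^*$.
Such a form is isotropic if and only if the quadratic form $n_D\otimes\langle\lambda_1,\dots,\lambda_m\rangle$ is isotropic.
In particular, $u^-(D)=1$ if and only if $\Nrd(D^*)=F^*$.
Moreover $n_D\otimes\langle1,-\lambda,-\mu\rangle$ is a neighbor of the Pfister form $n_D\otimes\langle1,-\lambda\rangle\otimes\langle1,-\mu\rangle$.
So $u^-(D)\ge3$ if and only if one of these Pfister forms is anisotropic, and in that case $u^-(D)\ge4$.

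Let $F=K(x,y)$.
Let $C$ be an integral curve in $\mathbb A^2_K$, and let $P$ be a closed point of the smooth projective model of $C$.
Composing the valuations of $C$ and $P$ gives a valuation on $F$ with value group $\mathbb Z^2$ and $p$-adic residue field $\kappa(P)$.
We write $F_{C,P}$ for its henselization.

\begin{lem}\label{surj}
If $D$ splits over every $F_{C,P}$, then $\Nrd(D^*)=F^*$.
\end{lem}

\begin{proof}
Let $\lambda\in F^*$ and $\varphi=n_D\otimes\langle1,-\lambda\rangle$.
We first show that the second residue of $\varphi$ along any curve $C$ is zero.
We can write $\varphi\simeq\psi\otimes\langle1,-c\rangle$, where $\psi$ is a $2$-fold Pfister form whose slots are units along $C$, and $c$ is a unit or a parameter.
If $c$ is a unit, there is nothing to prove.
Otherwise the residue is similar to $\overline\psi$, the norm form of a quaternion algebra $\beta$ over $\kappa(C)$.

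The valuation of $C$ extends to $F_{C,P}$ with the same value group, and with residue field the henselization of $\kappa(C)$ at $P$.
Since $\varphi$ is hyperbolic over $F_{C,P}$, the algebra $\beta$ splits over this henselization, for every $P$.
So $\beta$ is unramified on the smooth projective model of $C$ and is trivial at every closed point.
By Lichtenbaum's duality theorem \cite{Lic}, a Brauer class on a smooth projective $p$-adic curve which is trivial at all closed points is zero.
Hence $\beta$ is split, and the residue vanishes.

By Milnor's theorem \cite[Ch.~IX, 3.1]{Lam}, a Witt class over $k(t)$ whose second residues vanish at all closed points of $\mathbb A^1_k$ comes from $W(k)$.
Thus $\varphi$ comes from $W(K(x))$.
Its residues along the vertical curves also vanish, and $W(k)\to W(k(y))$ is injective for any field $k$.
A second application of Milnor's theorem shows that $\varphi$ comes from $W(K)$.
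Since $u(K)=4$ and $\dim\varphi=8$, the form $\varphi$ is isotropic. Hence $\lambda\in\Nrd(D^*)$.
\end{proof}

The first example below is built from the familiar double cover of a Tate curve that splits at every closed point; compare the appendix of \cite{CTPS}.
The second uses the standard Brauer class on a Ch\^atelet surface.

\begin{proof}[Proof of Theorem~\ref{thm3}]
(1) Suppose $D$ is division over some $F_{C,P}$.
The henselian valuation $v$ of this field extends to $D\otimes F_{C,P}$ as $\frac12v\circ\Nrd$, and its restriction to $D$ is $2$-full.
By Theorem~\ref{thm2}(2), $u^+(D)=12$ and $u^-(D)=4$.
Otherwise Lemma~\ref{surj} applies and $u^-(D)=1$.

By Corollary~\ref{point}, the first case occurs for the constant quaternion division algebra.
For the second case put
\[
a=1-4px,\qquad b=1-4p/x,\qquad D=(a,\,y^2-ab).
\]
None of $a$, $b$, $ab$ is a square in $K(x)$.
So $y^2-ab$ is irreducible over $K(x)$, and $a$ is not a square in $K(x)(\sqrt{ab})$.
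Hence $D$ ramifies along $y^2=ab$ and is a division algebra.
Since $y^2-ab$ is a norm from $F(\sqrt{ab})$, we also have $D\simeq(b,\,y^2-ab)$.
It is thus enough to show that $a$ or $b$ is a square in each $F_{C,P}$.

Let $v$ be the valuation of $F_{C,P}$. It is trivial on $K$.
If $v(x)>0$, then $a$ has residue $1$. If $v(x)<0$, then $b$ has residue $1$.
If $v(x)=0$, then $\overline x$ or $\overline x^{-1}$ is integral in the $p$-adic field $\kappa(P)$.
So $\overline a$ or $\overline b$ lies in $1+4p\,\mathcal O_{\kappa(P)}$, and is a nonzero square.
In every case Hensel's lemma gives the claim.

(2) By Theorem~\ref{thm2}(1) we have $u^-(D)\le4$, and we saw above that $u^-(D)\ne3$.
The values $1$ and $4$ occur by (1). It remains to realize the value $2$.
Let $c\in\mathbb Z$ be a nonsquare modulo $p$.
Let $F$ now be the function field over $\mathbb Q_p$ of the surface $y^2-cz^2=t^3-t$, and put
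\[
D=(c,\,t+1)\simeq(c,\,t^2-t).
\]

The Gauss valuation of $\mathbb Q_p(t)$ extends to $F$ with parameter $p$.
Its residue field $\overline F$ is the function field of the conic $y^2-cz^2=t^3-t$ over $\mathbb F_p(t)$.
The kernel of $\Br\mathbb F_p(t)\to\Br\overline F$ is generated by $(c,t^3-t)$.
The algebra $(c,t+1)$ ramifies at $t=-1$ but not at $t=0$, so it is not in this kernel.
Thus $D$ has a division algebra as its reduction, and $n_D\otimes\langle1,-p\rangle$ is anisotropic.
Hence $u^-(D)\ge2$.

Suppose $u^-(D)\ge3$.
Then some $n_D\otimes\langle1,-\lambda\rangle\otimes\langle1,-\mu\rangle$ is anisotropic.
Anisotropic Pfister forms have nonzero symbols \cite{OVV}, so $\xi=[D]\cup(\lambda)\cup(\mu)$ is nonzero in $H^4(F,\mathbb Z/2)$.

We use the cohomological Hasse principle of Kato \cite{Kato} and Kerz--Saito \cite{KS} in the following form.
Let $\mathcal X$ be a regular integral scheme of dimension $m\ge1$ with function field $E$, either proper and flat over $\mathbb Z_p$ or proper over $\mathbb F_p$, with $p$ odd.
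Then the residue map
\[
H^{m+1}(E,\mathbb Z/2)\longrightarrow\bigoplus_{\eta\in\mathcal X^{(1)}}H^m(\kappa(\eta),\mathbb Z/2)
\]
is injective.
The field $F$ has such a model with $m=3$.
Indeed, the binary form $ST(T^2-S^2)$ is separable modulo $p$, so the conic bundle $Y^2-cZ^2=ST(T^2-S^2)W^2$ over $\mathbb P^1_{\mathbb Z_p}$ is smooth and proper over $\mathbb Z_p$.
Regular proper models always exist when $m\le2$.
Applying the principle three times, we obtain a valuation $w$ on $F$, with value group $\Gamma\simeq\mathbb Z^3$ and finite residue field of characteristic $p$, at which $\xi$ has nonzero iterated residue.
In particular $D$ does not split over the henselization $F_w$.

It follows that $c$ is not a square in the residue field of $w$.
Hence $w(t^3-t)=w(y^2-cz^2)$ lies in $2\Gamma$.
If $w(t)<0$, then $w(t^2-t)=2w(t)$.
If $w(t)\ge0$, then one of $t+1$ and $t^2-t$ is a unit, because $p\ne2$.
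In either case $w(t^2-t)\in2\Gamma$.
So $D$ is a symbol in two units.
As the residue field is finite, $D$ splits over $F_w$. This contradiction shows that $u^-(D)=2$.
\end{proof}

\begin{rem*}
We have not determined the invariants of all algebras without an $n$-full valuation.
For instance, we do not know $u^+(D)$ in the second case of Theorem~\ref{thm3}(1).
\end{rem*}

\end{document}
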